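\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[margin=2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\VP}{\mathsf{VP}}
\newcommand{\VNP}{\mathsf{VNP}}
\newcommand{\FP}{\mathsf{FP}}
\newcommand{\sharpP}{\#\mathsf{P}}
\newcommand{\poly}{\mathsf{poly}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\coeff}{coeff}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{runningexample}{Running Example}

\title{IPS Lower Bounds for Arbitrary Polynomial Systems\\ Imply Circuit Lower Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
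The Ideal Proof System (IPS) of Grochow and Pitassi refutes a system of polynomial equations by giving an arithmetic circuit for a Nullstellensatz certificate. Grochow and Pitassi proved that a superpolynomial IPS lower bound for CNF formulas implies $\VP\neq\VNP$. Their argument does not cover general polynomial systems, although most known lower bounds for fragments of IPS concern systems that are not CNFs.

We show that \emph{every} superpolynomial IPS lower bound implies a circuit lower bound. Such a bound, for any family of unsatisfiable systems with polynomial-size circuits over any field $k$, implies that $\VP_k\neq\VNP_k$ or $\sharpP\not\subseteq\FP/\poly$. In characteristic other than two it follows that the permanent has no polynomial-size constant-free circuits. In characteristic zero it follows that $\VP_k\neq\VNP_k$, assuming the generalised Riemann hypothesis. The same conclusions hold for linear IPS and for geometric IPS.

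The proof rests on an unconditional construction of certificates whose coefficients are computable in the counting hierarchy ($\CH$). Andrews, Garg, and Schost showed that unsatisfiability can be decided in $\CH$. We show that a certificate can also be found in $\CH$, over the rationals and over finite fields, improving the classical polynomial-space bound.
\end{abstract}

\section{Introduction}
\label{sec-intro}

Polynomials $f_1,\ldots,f_m\in k[X_1,\ldots,X_n]$ have no common zero over the algebraic closure of $k$ exactly when there is an identity
\begin{equation}
\label{eq-cert}
q_1f_1+\cdots+q_mf_m=1,\qquad q_i\in k[X_1,\ldots,X_n].
\end{equation}
Algebraic proof complexity studies how complicated such an identity has to be. The worst-case degree of the $q_i$ is known to be singly exponential~\cite{Bro87,Kol88,Jel05}. Far less is known about their circuit size. For systems of degree $d$ there are upper bounds of the form $m^{O(1)}d^{O(n)}$~\cite{GHS93}, and the question is whether polynomial size always suffices. The Ideal Proof System (IPS) of Grochow and Pitassi~\cite{GP18} takes circuit size as its measure of proof length.

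\paragraph{Proof Complexity and Circuit Complexity.}
Grochow and Pitassi showed that every unsatisfiable CNF formula, translated into polynomial equations, has a certificate in $\VNP$. The certificate is a sum over all Boolean assignments, grouped by the first clause that they falsify. Hence a superpolynomial IPS lower bound for CNFs would separate $\VP$ from $\VNP$.

Much of the later work on lower bounds has used other instances. Forbes, Shpilka, Tzameret, and Wigderson~\cite{FSTW21} proved lower bounds for fragments of IPS using subset-sum equations. Andrews and Forbes~\cite{AF22} used the matrix equations $\det X=0$, $XY=I$. Alekseev, Grigoriev, Hirsch, and Tzameret~\cite{AGHT20} proved conditional lower bounds using a subset-sum equation with exponentially large coefficients. This leaves open whether the circuit barrier is peculiar to CNFs. Could a lower bound for unrestricted IPS be proved, without proving any new circuit lower bound, by choosing the equations and their coefficients freely?

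The argument of~\cite{GP18} does not answer this, for two reasons. First, consider the system
\[
X_1^2,\quad X_1-X_2^2,\quad\ldots,\quad X_{n-2}-X_{n-1}^2,\quad 1-X_{n-1}X_n ,
\]
a standard example from the literature on the effective Nullstellensatz~\cite{Bro87}. On the curve where all but the first polynomial vanish, \eqref{eq-cert} reads $q_1=X_n^{2^{n-1}}$, which forces $\deg q_1\geq 2^{n-1}$. So there is no certificate of polynomial degree, and in particular none in $\VNP$. Second, the coefficients matter even when the variables are Boolean. To refute $a_0+\sum_i a_iX_i=0$ over $\{0,1\}^n$, the sum over assignments uses the $2^n$ field elements $(a_0+\sum_i a_ie_i)^{-1}$, whereas a $\VNP$ expression has only polynomially many constants.

Our main result answers the question in the negative: the barrier applies to all systems over all fields. The proof has two steps. We first read off a certificate from the minimal polynomial of an integral element. We then show that a power of this minimal polynomial has coefficients computable in the counting hierarchy. Our conclusion is weaker than that of~\cite{GP18} in one respect. To obtain $\VP_k\neq\VNP_k$ itself, rather than its disjunction with a Boolean lower bound for $\sharpP$, we need characteristic zero and the generalised Riemann hypothesis (GRH).

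\paragraph{Elimination in the Counting Hierarchy.}
Andrews and Wigderson~\cite{AW24} gave constant-depth circuits for the resultant and the B\'ezout coefficients of two univariate polynomials. Andrews, Garg, and Schost~\cite{AGS26} did the same for the multivariate resultant, and deduced that satisfiability of polynomial systems is decidable in $\CH$. Approximate satisfiability was then placed in $\CH$~\cite{BSTW26,AGOS26}, as were Chow forms of equidimensional components~\cite{AGOS26}.

The closest result to ours is due to B\"urgisser~\cite{Bur26}. He shows that if satisfiability is intractable in the Blum--Shub--Smale model, then the permanent is hard in the constant-free model. That theorem concerns algorithms which decide satisfiability and may branch on equality tests. Such an algorithm does not supply the identity~\eqref{eq-cert}, so it gives no upper bound for IPS.

\subsection{Applications}

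\paragraph{Computing Certificates.}
The effective Nullstellensatz turns~\eqref{eq-cert} into a linear system of exponential size. Parallel linear algebra then computes any requested coefficient of a certificate in polynomial space, which to our knowledge was the best known bound. Theorem~\ref{thm-search} improves this to $\CH$.

\paragraph{Radical Membership.}
Our results extend to identities $g^e=\sum_i q_if_i$, which certify that $g$ vanishes on the common zeros of the $f_i$. They do not extend to the case $e=1$, where an unconditional exponential lower bound holds. Both facts are proved in Section~\ref{sec-permanent}.

\section{Main Results and Proof Overview}
\label{sec-overview}

\paragraph{Background.}
Throughout, $k$ is a field and $\overline k$ is its algebraic closure. Tuples are written in bold, and $[n]=\{1,\ldots,n\}$. For a monomial $M$ in some of the variables of a polynomial $P$, we write $\coeff_MP$ for its coefficient, which is a polynomial in the remaining variables.

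Arithmetic circuits are division-free, with addition and multiplication gates of fan-in two. Their leaves are labelled by variables or by arbitrary elements of $k$, and their degree is unrestricted. A circuit is \emph{constant-free} if its only constants are $\pm1$. The size of a circuit is its number of gates. We take the size to be at least $2$, and at least the number of variables and the number of outputs. For Valiant's classes $\VP_k$ and $\VNP_k$ see~\cite{Bur00a}. The counting hierarchy is $\CH=\mathsf{PP}\cup\mathsf{PP}^{\mathsf{PP}}\cup\cdots$.

\paragraph{The Ideal Proof System.}
A system $\bm f=(f_1,\ldots,f_m)\in k[\bm X]^m$ is \emph{unsatisfiable} if it has no common zero in $\overline k^{\,n}$. Let $\bm S=(S_1,\ldots,S_m)$ be new variables. An \emph{IPS certificate} for $\bm f$ is a polynomial $C(\bm X,\bm S)$ with
\[
C(\bm X,\bm 0)=0\qquad\text{and}\qquad C(\bm X,\bm f(\bm X))=1 .
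\]
It is \emph{linear} if $C=\sum_i q_i(\bm X)S_i$. A \emph{geometric certificate} is a polynomial $G(\bm S)$ with $G(\bm 0)=1$ and $G(\bm f)=0$; in this case $1-G$ is an IPS certificate. A geometric certificate exists exactly when the origin lies outside the Zariski closure of $\bm f(\overline k^{\,n})$~\cite{GP18,GSS19}. In each of the three proof systems, a refutation is a circuit that computes a certificate.

\paragraph{Statement of Main Results.}

\begin{theorem}
\label{thm-main}
Let $k$ be a field. Suppose that $\VP_k=\VNP_k$ and $\sharpP\subseteq\FP/\poly$. Then there is a constant $c$ such that the following hold for every system $\bm f$ computed by a circuit of size $s$ over $k$.
\begin{enumerate}
\item If $\bm f$ is unsatisfiable, then it has a linear IPS refutation of size at most $s^c$.
\item If $\bm f$ has a geometric certificate, then it has a geometric refutation of size at most $s^c$.
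\end{enumerate}
\end{theorem}

\begin{corollary}
\label{cor-barrier}
Consider IPS, linear IPS, or geometric IPS over a field $k$. Suppose that some family of refutable systems, computed by polynomial-size circuits, has no polynomial-size refutations. Then:
\begin{enumerate}
\item $\VP_k\neq\VNP_k$ or $\sharpP\not\subseteq\FP/\poly$;
\item if $\operatorname{char}k\neq2$, the permanent has no polynomial-size constant-free circuits;
\item if $\operatorname{char}k=0$ and GRH holds, then $\VP_k\neq\VNP_k$.
\end{enumerate}
\end{corollary}

These results follow from an unconditional one. A \emph{template} $\Gamma$ is a constant-free circuit whose variables are divided into \emph{parameters} $\bm A$ and \emph{unknowns} $\bm X$. Every circuit over $k$ arises from a template of the same size by assigning values $\bm a$ in $k$ to the parameters. We call a family of integer polynomials \emph{explicit} if the bits of its coefficients are computable in $\CH$; Section~\ref{sec-prelim} gives the full definition.

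\begin{theorem}
\label{thm-universal}
There are explicit families $Q_{\Gamma,\iota,i}(\bm A,\bm X)$, $\delta_{\Gamma,\iota}(\bm A)$, and $G_{\Gamma,\iota}(\bm A,\bm S)$, where $\iota$ ranges over strings of length polynomial in the size of the template $\Gamma$, with the following property. Let $k$ be any field, and let $\bm f\in k[\bm X]^m$ be obtained from the outputs of $\Gamma$ by setting $\bm A=\bm a$.
\begin{enumerate}
\item If $\bm f$ is unsatisfiable, then for some $\iota$,
\begin{equation}
\label{eq-universal}
\sum_{i=1}^m Q_{\Gamma,\iota,i}(\bm a,\bm X)\,f_i=\delta_{\Gamma,\iota}(\bm a)\neq0 .
\end{equation}
\item If $\bm f$ has a geometric certificate, then for some $\iota$ we have $G_{\Gamma,\iota}(\bm a,\bm f)=0$ and $G_{\Gamma,\iota}(\bm a,\bm 0)\neq0$.
\end{enumerate}
\end{theorem}

The families do not depend on the field. For a concrete input a suitable index $\iota$ can be found in $\CH$, which gives the following.

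\begin{theorem}
\label{thm-search}
Nullstellensatz certificates are computable in the counting hierarchy, in the following sense.
\begin{enumerate}
\item To each constant-free circuit computing a system $\bm f\in\Z[\bm X]^m$ with no complex zero, one can assign $q_1,\ldots,q_m\in\Z[\bm X]$ and an integer $\delta\neq0$ with $\sum_iq_if_i=\delta$, so that the $q_i$ and $\delta$ form explicit families.
\item To each finite field $\F_q$ and each circuit over $\F_q$ computing an unsatisfiable system, one can assign a solution of~\eqref{eq-cert} of singly exponential degree, so that $\coeff_{\bm X^{\bm\alpha}}q_i$ is computable in $\FP^{\CH}$ from the field, the circuit, $i$, and $\bm\alpha$.
\end{enumerate}
\end{theorem}

We now outline the proof of Theorem~\ref{thm-universal}.

\paragraph{Certificates from Integral Dependence.}
We use a device from Jelonek's proof of the effective Nullstellensatz~\cite{Jel05}. Let $z$ be a new variable. If $\bm f$ is unsatisfiable, then $X_1,\ldots,X_n,zf_1,\ldots,zf_m$ generate the ring $k[\bm X,z]$. Therefore $z$ is integral over $n+1$ generic linear combinations $\bm g$ of these generators. That is, $H(\bm g,z)=0$ for a polynomial $H(\bm Y,Z)$ that is monic in $Z$, say of degree $N$. Modulo the $f_i$, the polynomials $\bm g$ do not involve $z$. So the coefficient of $z^N$ in $H(\bm g,z)$ is both equal to $0$ and congruent to $1$, and this is a certificate.

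\begin{runningexample}
Let $f_1=X^2$ and $f_2=1-X$, and take $g_1=X+zf_1$ and $g_2=zf_2$. Then $H(g_1,g_2,z)=0$ for
\[
H=Z^2+(1-Y_1-2Y_2)Z-Y_2(1-Y_2).
\]
The coefficient of $z^2$ in $H(X+zS_1,zS_2,z)$ is $1-S_1-2S_2+S_2^2$. It vanishes at $\bm S=\bm f$, which gives $1=f_1+(2-f_2)f_2$.
\end{runningexample}

\paragraph{Minimal Polynomials.}
It remains to compute $H$. An arbitrary multiple of $H$ is of no use, because the argument needs the leading coefficient in $Z$ to be a constant. A power of $H$ is enough.

\begin{proposition}
\label{prop-minpoly}
There is an explicit family $P_{\Gamma,\kappa}(\bm B,Y_1,\ldots,Y_r,Z)$ with the following property. Here $\Gamma$ is a template with parameters $\bm B$, with $r\geq0$ unknowns, and with $r+1$ outputs, and $\kappa$ is a string of length polynomial in the size of $\Gamma$.

Let $K$ be any field, and let $g_0,\ldots,g_r$ be the outputs of $\Gamma$ after assigning values $\bm b$ in $K$ to $\bm B$. Suppose that $g_1,\ldots,g_r$ are algebraically independent over $K$ and that $g_0$ is integral over $K[g_1,\ldots,g_r]$. Let $H\in K[\bm Y][Z]$ be the monic minimal polynomial of $g_0$, where $Y_i$ stands for $g_i$. Then for some $\kappa$, some $\lambda\in K^\times$, and some $\mu\geq1$,
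\[
P_{\Gamma,\kappa}(\bm b,\bm Y,Z)=\lambda\,H(\bm Y,Z)^\mu .
\]
\end{proposition}

The minimal polynomial over $K(\bm Y)$ has coefficients in $K[\bm Y]$ because that ring is integrally closed.

\paragraph{Proof Outline of Proposition~\ref{prop-minpoly}.}
We perturb the equations $g_i=Y_i$ by an infinitesimal, so that they have no solutions at infinity, and form a resultant. Two trailing coefficients remove the solutions that become unbounded in the limit. What remains is $c(\bm Y)H^\mu$ for some nonzero polynomial $c$. We remove $c$ by a power series expansion at a generic point.

The construction uses no randomness. Each generic quantity is kept as an indeterminate and is removed at the end by extracting a coefficient. This is why small fields need no separate treatment.

\section{Encoding Conventions and Explicit Families}
\label{sec-prelim}

\paragraph{Field elements.}
Integers and exponents are written in binary. A finite field is given as $\F_p[u]/(h(u))$ for a prime $p$ and an irreducible polynomial $h$. Its elements are written in the power basis.

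\paragraph{Polynomials.}
Let $(P_w)$ be a family of integer polynomials indexed by binary strings $w$. It is \emph{explicit} if:
\begin{enumerate}
\item the list of variables of $P_w$ is computable from $w$ in polynomial time;
\item the degree of $P_w$ and the bit lengths of its coefficients are at most $2^{\poly(|w|)}$; and
\item given $w$, an exponent vector $\bm\alpha$, and a position $j$, the sign of the coefficient of $\bm X^{\bm\alpha}$ in $P_w$ and the $j$th bit of its absolute value are computable in $\FP^{\CH}$.
\end{enumerate}
We use tuples as indices, and malformed indices denote the zero polynomial. The following closure properties are standard~\cite{ABKM09,Bur09,KP11}. We only ever apply them a constant number of times in succession.

\begin{lemma}
\label{lem-closure}
The polynomials computed by constant-free circuits form an explicit family, indexed by the circuit. Explicit families are closed under:
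\begin{enumerate}
\item extracting the coefficient of a monomial that is given as part of the index;
\item sums $\sum_uP_{w,u}$ and products $\prod_uP_{w,u}$ over exponentially many indices $u$; and
\item substituting members of an explicit family for the variables.
\end{enumerate}
\end{lemma}

\begin{proof}
Item 1 is immediate from the definition. For families of integers, item 2 is proved in~\cite{Bur09}, using the uniform $\mathsf{TC}^0$ circuits of~\cite{HAB02} for iterated multiplication. The bits of an integer computed by a circuit are computable in $\CH$ by~\cite{ABKM09}.

For polynomials, use the Kronecker substitution $X_i\mapsto 2^{bD^{i-1}}$. Here $D$ exceeds all degrees involved, $b-1$ exceeds all bit lengths involved, and both are singly exponential. The image of a polynomial is an exponential sum of shifted coefficients, so it is explicit. Conversely, after $2^{b-1}$ is added to every block of $b$ bits, each block holds one coefficient plus $2^{b-1}$. The substitution is a ring homomorphism, so the two statements for integers give those for polynomials.

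Item 3 follows from items 1 and 2, since $P(Q_1,\ldots,Q_v)=\sum_{\bm\alpha}(\coeff_{\bm X^{\bm\alpha}}P)\prod_iQ_i^{\alpha_i}$.
\end{proof}

\paragraph{Resultants.}
We use the following theorem of Andrews, Garg, and Schost~\cite[Theorem~6.7]{AGS26}. Its application to sparsely encoded inputs is explained in~\cite[Section~5]{BSTW26}.

\begin{theorem}
\label{thm-ags}
Let $F_0,\ldots,F_t\in\Z[\bm B][V_0,\ldots,V_t]$ be forms of specified positive degrees in $V_0,\ldots,V_t$, given as lists of monomials. The resultants $\Res(F_0,\ldots,F_t)\in\Z[\bm B]$, indexed by these lists, form an explicit family.
\end{theorem}

\section{Reducing Certificates to Minimal Polynomials}
\label{sec-reduction}

In this section we deduce Theorem~\ref{thm-universal} from Proposition~\ref{prop-minpoly}. We need Noether normalisation in its generic form.

\begin{lemma}
\label{lem-noether}
Let $R=k[h_1,\ldots,h_M]$ be a domain of transcendence degree $r$ over $k$. Let $K$ be a field of rational functions over $k$ whose indeterminates include $U_{ij}$ for $i\in[r]$ and $j\in[M]$. Put $g_i=\sum_jU_{ij}h_j$. Then $K\otimes_kR$ is integral over $K[g_1,\ldots,g_r]$, and $g_1,\ldots,g_r$ are algebraically independent over $K$.
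\end{lemma}

\begin{proof}
The relations among the $h_j$ define an affine variety of dimension $r$. Its projective closure meets the hyperplane at infinity in a set of dimension at most $r-1$ that is defined over $k$. A linear form whose coefficients are new indeterminates vanishes on no component of such a set. Applying this $r$ times shows that the $r$ linear forms have no common zero on it. The projection that they define is therefore a finite map, which is the first assertion. The second follows by comparing transcendence degrees.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-universal}, part 1]
Let $z$ be a new unknown, and let $\bm U$ be an $(n+1)\times(n+m)$ matrix of indeterminates. Define
\[
\ell_i(\bm X,\bm S,z):=\sum_{j=1}^nU_{ij}X_j+z\sum_{j=1}^mU_{i,n+j}S_j\qquad(i\in[n+1]).
\]
From $\Gamma$ we build in polynomial time a template $\Gamma'$ with parameters $(\bm A,\bm U)$ and unknowns $(\bm X,z)$. At $\bm A=\bm a$ its outputs are
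\[
g_0:=z,\qquad g_i:=\ell_i(\bm X,\bm f,z)\quad(i\in[n+1]).
\]

Suppose that $\bm f$ is unsatisfiable. Multiplying any identity~\eqref{eq-cert} by $z$ shows that
\[
k[\bm X,zf_1,\ldots,zf_m]=k[\bm X,z].
\]
By Lemma~\ref{lem-noether}, the hypotheses of Proposition~\ref{prop-minpoly} hold for $\Gamma'$, with $K=k(\bm U)$ and $\bm b=(\bm a,\bm U)$. So for some $\kappa$ we have $P_{\Gamma',\kappa}(\bm a,\bm U,\bm Y,Z)=\lambda H^\mu$. Let $N$ be the degree of this polynomial in $Z$. Its coefficient of $Z^N$ is $\lambda$, so $\lambda$ is a nonzero element of $k[\bm U]$. Choose a monomial $\bm U^{\bm\beta}$ whose coefficient $\lambda_{\bm\beta}$ in $\lambda$ is nonzero.

For every triple $\iota=(\kappa,N,\bm\beta)$, define the integer polynomial
\[
E_\iota(\bm A,\bm X,\bm S):=\coeff_{\bm U^{\bm\beta}z^N}\,
P_{\Gamma',\kappa}\bigl(\bm A,\bm U,\bm\ell(\bm X,\bm S,z),z\bigr).
\]
These polynomials form an explicit family by Lemma~\ref{lem-closure}. For the triple chosen above,
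\begin{equation}
\label{eq-E}
E_\iota(\bm a,\bm X,\bm f)=0
\qquad\text{and}\qquad
E_\iota(\bm a,\bm X,\bm 0)=\lambda_{\bm\beta}.
\end{equation}
The first equality holds because $H(g_1,\ldots,g_{n+1},z)=0$ and $\bm f$ involves neither $\bm U$ nor $z$. For the second, note that $\bm\ell(\bm X,\bm 0,z)$ does not involve $z$. Hence the coefficient of $z^N$ in $\lambda H(\bm\ell(\bm X,\bm 0,z),z)^\mu$ is $\lambda$.

Finally, write
\[
E_\iota=E_\iota(\bm A,\bm X,\bm 0)+\sum_{i=1}^mS_iE_{\iota,i},
\]
where $S_iE_{\iota,i}$ collects the terms that contain $S_i$ and none of $S_1,\ldots,S_{i-1}$. Each coefficient of $E_{\iota,i}$ is either zero or a specified coefficient of $E_\iota$, so this family is explicit. Let $Q_{\Gamma,\iota,i}$ be obtained from $-E_{\iota,i}$ by substituting the outputs of $\Gamma$ for $\bm S$, and put $\delta_{\Gamma,\iota}:=E_\iota(\bm A,\bm 0,\bm 0)$. Both families are explicit, and~\eqref{eq-E} gives~\eqref{eq-universal}.
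\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-universal}, part 2]
Let $r$ be the transcendence degree of $k(\bm f)$ over $k$. Choose $J\subseteq[n]$ such that $\bm X_J=(X_j)_{j\in J}$ is a transcendence basis of $k(\bm X)$ over $k(\bm f)$; then $|J|=n-r$. Let $\bm U=(U_{ij})$, for $0\leq i\leq r$ and $j\in[m]$, be indeterminates. Put
\[
\ell_i(\bm S):=\sum_{j=1}^mU_{ij}S_j,\qquad g_i:=\ell_i(\bm f)\qquad(0\leq i\leq r).
\]
Let $\Gamma_J$ be the template for $g_0,\ldots,g_r$ whose parameters are $(\bm A,\bm U,\bm X_J)$ and whose unknowns are the other $r$ variables $X_j$. Put $K=k(\bm U,\bm X_J)$.

The tuple $(\bm U,\bm X_J)$ is algebraically independent over $k(\bm f)$, so $K[\bm f]=K\otimes_kk[\bm f]$. By Lemma~\ref{lem-noether}, this ring is integral over $K[g_1,\ldots,g_r]$, and Proposition~\ref{prop-minpoly} applies. Let $H$ be the minimal polynomial of $g_0$, and let $\kappa,\lambda,\mu$ be as given there.

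\begin{claim}
\label{claim-origin}
If $\bm f$ has a geometric certificate, then $H(\bm 0,0)\neq0$.
\end{claim}
\begin{proof}
Let $\mathcal V\subseteq\overline K^{\,m}$ be the common zero set of all polynomials in $k[\bm S]$ that vanish at $\bm f$. By assumption $\bm 0\notin\mathcal V$.

Suppose that $H(\bm 0,0)=0$. Since $K[g_1,\ldots,g_r,g_0]\simeq K[\bm Y,Z]/(H)$, there is a $K$-homomorphism from this ring to $\overline K$ that sends every $g_i$ to $0$. It extends to the integral extension $K[\bm f]$. The image of $\bm f$ is then a point $\bm\sigma\in\mathcal V$ with $\ell_i(\bm\sigma)=0$ for $0\leq i\leq r$.

The subset of $\mathcal V$ on which $\ell_1,\ldots,\ell_r$ vanish is finite, by integrality. It is defined over the field $k(U_{ij}:i\geq1)$, so $\bm\sigma$ is algebraic over that field. The coefficients of $\ell_0$ are algebraically independent over the same field. Thus $\ell_0(\bm\sigma)=0$ forces $\bm\sigma=\bm 0$, a contradiction.
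\end{proof}

For every triple $\iota=(J,\kappa,M)$, where $M$ is a monomial in $(\bm U,\bm X_J)$, define
\[
G_{\Gamma,\iota}(\bm A,\bm S):=\coeff_M\,
P_{\Gamma_J,\kappa}\bigl(\bm A,\bm U,\bm X_J,\ell_1(\bm S),\ldots,\ell_r(\bm S),\ell_0(\bm S)\bigr).
\]
This family is explicit. For the $J$ and $\kappa$ chosen above,
\[
\sum_MM\cdot G_{\Gamma,(J,\kappa,M)}(\bm a,\bm S)=\lambda\,H\bigl(\ell_1(\bm S),\ldots,\ell_r(\bm S),\ell_0(\bm S)\bigr)^\mu .
\]
The right-hand side vanishes at $\bm S=\bm f$. The monomials $M$ are linearly independent over $k(\bm f)$, so each polynomial $G_{\Gamma,(J,\kappa,M)}(\bm a,\bm S)$ vanishes at $\bm f$. By Claim~\ref{claim-origin}, at least one of them is nonzero at $\bm S=\bm 0$.
\end{proof}

\section{Certificates are in the Counting Hierarchy}
\label{sec-minpoly}

We now prove Proposition~\ref{prop-minpoly} and Theorem~\ref{thm-search}. The perturbation below is a form of the generalised characteristic polynomial of Canny and Ierardi~\cite{Can90,Ier89}. The use of a second trailing coefficient to discard limit points at infinity follows~\cite{AGS26,BSTW26}. The last step is Strassen's elimination of division~\cite{Str73}.

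\begin{proof}[Proof of Proposition~\ref{prop-minpoly}]
Let $V_1,\ldots,V_r$ be the unknowns of $\Gamma$, and introduce further variables $V_{r+1},\ldots,V_t$, one for each remaining gate. Let $V_e$ be the variable of the gate that computes $g_0$. We define $t$ polynomials $E_1,\ldots,E_t\in\Z[\bm B,\bm Y][V_1,\ldots,V_t]$.
\begin{itemize}
\item For $j\in[r]$, let $E_j$ be the variable of the gate computing $g_j$, minus $Y_j$.
\item For $j>r$, let $E_j$ be $V_j$ minus the sum or product of the variables of its children. If the gate is a leaf, let $E_j$ be $V_j$ minus its label.
\end{itemize}
Each $E_j$ has degree at most $2$ in $\bm V$. With new indeterminates $T$ and $W$, define the cubic forms and the linear form
\[
F_j:=TV_j^3+V_0^3\,E_j(V_1/V_0,\ldots,V_t/V_0)\quad(j\in[t]),
\qquad
F_0:=ZV_0-V_e-\sum_{j=1}^tW^jV_j .
\]
By Theorem~\ref{thm-ags}, the polynomials
\[
R_\Gamma:=\Res(F_0,\ldots,F_t)\in\Z[\bm B,T,W,\bm Y,Z]
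\]
form an explicit family.

Now set $\bm B=\bm b$, and write $R$ for the resulting specialisation of $R_\Gamma$. Put $L=K(\bm Y)$, and let $\mathcal Z\subseteq\overline L^{\,t}$ be the set of common zeros of $E_1,\ldots,E_t$. We proceed through three claims.

\begin{claim}
\label{claim-fibre}
The set $\mathcal Z$ is finite and nonempty, and $H(\bm Y,\eta_e)=0$ for every $\bm\eta\in\mathcal Z$.
\end{claim}
\begin{proof}
The gate equations determine $V_{r+1},\ldots,V_t$ from $V_1,\ldots,V_r$. So the points of $\mathcal Z$ correspond to the solutions of $g_i=Y_i$ for $i\in[r]$. The coordinate ring of this system over $L$ is the localisation of $K[V_1,\ldots,V_r]$ at the nonzero elements of $K[g_1,\ldots,g_r]$. It is a finitely generated domain that is algebraic over $L$, hence a finite field extension of $L$. The solutions are its $L$-embeddings into $\overline L$, and these form a finite nonempty set. The last assertion follows from the identity $H(g_1,\ldots,g_r,g_0)=0$.
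\end{proof}

Consider the perturbed system
\begin{equation}
\label{eq-perturbed}
TV_j^3+E_j=0\qquad(j\in[t]).
\end{equation}
For $T\neq0$ its leading forms $TV_j^3$ have no nontrivial common zero, so it has finitely many solutions. Given a valuation $\nu$, call a point \emph{bounded} if all its coordinates have nonnegative valuation.

\begin{claim}
\label{claim-bounded}
There are an algebraic closure $\Omega$ of $\overline L(T)$ and an extension $\nu$ of the $T$-adic valuation to $\Omega$ such that~\eqref{eq-perturbed} has a bounded solution in $\Omega^t$.
\end{claim}
\begin{proof}
Regard~\eqref{eq-perturbed} as $t$ equations over $\overline L$ in the $t+1$ variables $T,\bm V$. Fix $\bm\eta\in\mathcal Z$, and let $\mathcal C$ be an irreducible component of the solution set through $(0,\bm\eta)$. Then $\dim\mathcal C\geq1$. All fibres of $T$ on $\mathcal C$ are finite, by Claim~\ref{claim-fibre} and the remark above. So $\mathcal C$ is a curve on which $T$ is nonconstant, and its function field is finite over $\overline L(T)$.

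Choose a valuation of this function field centred at $(0,\bm\eta)$, and normalise it so that $\nu(T)=1$. Extend it to an algebraic closure $\Omega$. The coordinate functions $V_1,\ldots,V_t$ of $\mathcal C$ form a bounded solution.
\end{proof}

Fix such $\Omega$ and $\nu$. The residue field is $\overline L$, and the reduction $\overline{\bm\xi}$ of a bounded solution $\bm\xi$ belongs to $\mathcal Z$.

\begin{claim}
\label{claim-trailing}
There are $i,j\geq0$, $\mu\geq1$, and a nonzero $c\in K[\bm Y]$ such that $\coeff_{T^iW^j}R=c\,H^\mu$.
\end{claim}
\begin{proof}
The forms $F_1,\ldots,F_t$ have no common projective zero with $V_0=0$. The Poisson formula~\cite[Chapter~3, Theorem~3.4]{CLO05} therefore gives
\begin{equation}
\label{eq-poisson}
R=\rho\prod_{\bm\xi}\Bigl(Z-\xi_e-\sum_{l=1}^tW^l\xi_l\Bigr)^{m_{\bm\xi}} .
\end{equation}
Here $\rho\in\Omega^\times$, the product is over the solutions of~\eqref{eq-perturbed} in $\Omega^t$, and $m_{\bm\xi}\geq1$.

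Given a nonzero polynomial in $\Omega[W,Z]$, divide it by a coefficient of least valuation and reduce it to $\overline L[W,Z]$. Then take the coefficient of the lowest power of $W$ that occurs. The result is a nonzero element of $\overline L[Z]$, defined up to a scalar, and it depends multiplicatively on the given polynomial. Applied to $R$, this operation yields $\coeff_{T^iW^j}R$ for suitable $i$ and $j$.

We apply it to each factor in~\eqref{eq-poisson}. If $\bm\xi$ is bounded, we obtain $Z-\overline\xi_e$. If $\bm\xi$ is unbounded, we divide by a coordinate of least valuation, and this valuation is negative. The reduction is then $-\zeta_e-\sum_lW^l\zeta_l$ for a nonzero vector $\bm\zeta$. This polynomial is nonzero and does not involve $Z$, so we obtain a nonzero scalar. Hence
\[
\coeff_{T^iW^j}R=c\prod_{\bm\xi\text{ bounded}}(Z-\overline\xi_e)^{m_{\bm\xi}},\qquad c\in\overline L^{\,\times}.
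\]
The left-hand side lies in $K[\bm Y,Z]$ and has leading coefficient $c$ in $Z$. So $c\in K[\bm Y]$, and the product is a monic polynomial in $L[Z]$. It is nonconstant by Claim~\ref{claim-bounded}, and all its roots are roots of $H$ by Claim~\ref{claim-fibre}. Since $H$ is irreducible over $L$, the product is a positive power of $H$.
\end{proof}

It remains to remove $c$. Let $D$ be a singly exponential bound on the degree of $R_\Gamma$ that is computable in polynomial time. For arbitrary $i,j,N\leq D$, define the integer polynomials
\[
R^*(\bm B,\bm Y,Z):=\coeff_{T^iW^j}R_\Gamma,\qquad c^*(\bm B,\bm Y):=\coeff_{Z^N}R^* .
\]
Introduce new variables $\bm Y'$ and $\tau$. Put
\[
\bm Y_\tau:=\bm Y'+\tau(\bm Y-\bm Y'),\qquad
\gamma:=c^*(\bm B,\bm Y'),\qquad
\Delta:=\gamma-c^*(\bm B,\bm Y_\tau).
\]
For $\kappa=(i,j,N,M)$, where $M$ is a monomial in $\bm Y'$, define
\begin{equation}
\label{eq-P}
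P_{\Gamma,\kappa}:=\coeff_M\;\sum_{l=0}^D\coeff_{\tau^l}
\Bigl(R^*(\bm B,\bm Y_\tau,Z)\sum_{h=0}^D\gamma^{D-h}\Delta^h\Bigr).
\end{equation}
By Lemma~\ref{lem-closure}, this family is explicit.

Set $\bm B=\bm b$, take $i$ and $j$ from Claim~\ref{claim-trailing}, and let $N=\deg_ZH^\mu$. Then $c^*$ specialises to $c$, and $R^*(\bm b,\bm Y_\tau,Z)=(\gamma-\Delta)H(\bm Y_\tau,Z)^\mu$. Since $\tau$ divides $\Delta$, the expression in parentheses in~\eqref{eq-P} becomes
\[
(\gamma^{D+1}-\Delta^{D+1})\,H(\bm Y_\tau,Z)^\mu\equiv\gamma^{D+1}H(\bm Y_\tau,Z)^\mu\pmod{\tau^{D+1}} .
\]
The right-hand side has degree at most $D$ in $\tau$. So the sum over $l$ in~\eqref{eq-P} is its value at $\tau=1$, namely $c(\bm Y')^{D+1}H(\bm Y,Z)^\mu$. Choose $M$ to have a nonzero coefficient $\lambda$ in $c(\bm Y')^{D+1}$. Then $P_{\Gamma,\kappa}(\bm b,\bm Y,Z)=\lambda H^\mu$. All exponents in $\kappa$ are singly exponential, so $\kappa$ has polynomial length.
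\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-search}]
For part 1, regard the input as a template with no parameters. The family $\sum_iQ_{\Gamma,\iota,i}f_i-\delta_{\Gamma,\iota}$ is explicit. A member of an explicit family can be tested for zero in $\CH$, by quantifying over monomials and bit positions. Hence we can decide in $\CH$ whether a given $\iota$ satisfies~\eqref{eq-universal}. Such an index exists and has polynomial length, so the lexicographically least one is computable in $\FP^{\CH}$. We take the certificate with that index.

For part 2, replace the constants of the circuit by parameters to obtain a template. Lift the constants to polynomials in $\Z[u]$ and substitute them for $\bm A$. This gives explicit families in $\Z[u,\bm X]$. The coefficient of a monomial in $\bm X$ has the form $\sum_{j,l}\epsilon_{j,l}2^lu^j$, where $\epsilon_{j,l}\in\{0,\pm1\}$ is computable in $\FP^{\CH}$. The image of $2^lu^j$ in $\F_q$ is computable in polynomial time by repeated squaring. So one more level of counting computes the image of the whole sum. We can now test~\eqref{eq-universal} over $\F_q$, select the least valid index as before, and divide by $\delta_{\Gamma,\iota}(\bm a)$.
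\end{proof}

\section{Relating IPS to the Permanent and to Ideal Membership}
\label{sec-permanent}

To pass from explicit families to small circuits we use an argument of B\"urgisser~\cite{Bur09} and of Koiran and Perifel~\cite{KP11}. It relies on Valiant's criterion~\cite[Proposition~2.20]{Bur00a}: if $\phi:\{0,1\}^*\to\mathbb N$ is in $\sharpP/\poly$, then the family $\sum_{\bm e\in\{0,1\}^n}\phi(\bm e)\bm X^{\bm e}$ is in $\VNP_k$ for every field $k$.

\begin{lemma}
\label{lem-transfer}
Suppose that $\VP_k=\VNP_k$ and $\sharpP\subseteq\FP/\poly$. If $(P_w)$ is explicit, then the image of $P_w$ over $k$ has circuits of size $\poly(|w|)$.
\end{lemma}

\begin{proof}
The second hypothesis gives $\mathsf{PP}\subseteq\mathsf P/\poly$. By induction on the level, $\CH\subseteq\mathsf P/\poly$.

For each length $n$, fix a string $w$ of that length for which $P_w$ needs the largest circuit over $k$. Let $X_1,\ldots,X_v$ be its variables. Choose $\ell=\poly(n)$ so that its degree and bit lengths are less than $2^\ell$. Let $\phi^+(\bm\alpha,j)$ be the $j$th bit of the coefficient of $\bm X^{\bm\alpha}$ if that coefficient is positive, and $0$ otherwise. Define $\phi^-$ in the same way from $-P_w$. Both functions have polynomial-size Boolean circuits. Writing $\alpha_{i,l}$ and $j_l$ for binary digits, put
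\[
\Phi^\pm:=\sum_{\bm\alpha,j}\phi^\pm(\bm\alpha,j)\prod_{l=0}^{\ell-1}\Bigl(Z_{0,l}^{\,j_l}\prod_{i=1}^vZ_{i,l}^{\,\alpha_{i,l}}\Bigr).
\]
By Valiant's criterion these two families are in $\VNP_k$, so they have polynomial-size circuits. Substituting $Z_{0,l}=2^{2^l}$ and $Z_{i,l}=X_i^{2^l}$ in $\Phi^+-\Phi^-$ gives $P_w$. By repeated squaring, this costs $O((v+1)\ell)$ further gates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Write the given circuit as a template $\Gamma$ of size $s$ together with parameter values $\bm a$. By Lemma~\ref{lem-transfer}, the polynomials of Theorem~\ref{thm-universal} have circuits of size $\poly(s)$ over $k$, and the bound does not depend on $\Gamma$, $\iota$, or $\bm a$. For a suitable $\iota$, the required certificates are respectively
\[
\delta_{\Gamma,\iota}(\bm a)^{-1}\sum_{i=1}^mQ_{\Gamma,\iota,i}(\bm a,\bm X)\,S_i
\qquad\text{and}\qquad
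G_{\Gamma,\iota}(\bm a,\bm 0)^{-1}\,G_{\Gamma,\iota}(\bm a,\bm S).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-barrier}]
Part 1 is the contrapositive of Theorem~\ref{thm-main}.

For part 2, suppose that the permanent has polynomial-size constant-free circuits. It is $\VNP_k$-complete when $\operatorname{char}k\neq2$~\cite{Val79a}, so $\VP_k=\VNP_k$. Evaluating the circuits modulo $2^{n^2}$ computes the permanent of an $n\times n$ matrix with entries in $\{0,1\}$. This function is $\sharpP$-complete~\cite{Val79b}, so $\sharpP\subseteq\FP/\poly$. Together these contradict part 1.

For part 3, B\"urgisser~\cite{Bur00b} proved under GRH that $\VP_k=\VNP_k$, for a field $k$ of characteristic zero, implies $\sharpP/\poly=\FP/\poly$. Now apply part 1.
\end{proof}

The upper bound extends to the strong Nullstellensatz.

\begin{corollary}
\label{cor-radical}
Assume the hypotheses of Theorem~\ref{thm-main}. Let $g,f_1,\ldots,f_m$ be computed by a circuit of size $s$ over $k$, and suppose that $g$ vanishes at every common zero of $\bm f$ in $\overline k^{\,n}$. Then $g^e=\sum_iq_if_i$ for some $1\leq e\leq2^{\poly(s)}$ and some polynomials $q_i$ with circuits of size $\poly(s)$.
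\end{corollary}

\begin{proof}
We may assume that $g\neq0$. The system $(\bm f,1-Yg)$ is unsatisfiable, so Theorem~\ref{thm-main} gives an identity
\[
1=\sum_ip_i(\bm X,Y)f_i+p_0(\bm X,Y)(1-Yg),
\]
where the $p_i$ are computed by a circuit of size $\sigma=\poly(s)$. Substitute $Y=1/g$, and represent the value of each gate as a polynomial divided by $g^d$, with $d\leq2^\sigma$. A product gate multiplies numerators and adds exponents. A sum gate first brings its inputs to a common denominator, which costs $O(\sigma)$ gates by repeated squaring. Clearing denominators in the identity gives the result.
\end{proof}

Finally, the exponent in Corollary~\ref{cor-radical} cannot be dropped, even when $g$ lies in the ideal. An \emph{IPS derivation} of $g$ from $\bm f$ is a circuit for a polynomial $C$ with $C(\bm X,\bm 0)=0$ and $C(\bm X,\bm f)=g$. A derivation of size $\sigma$ has degree at most $2^\sigma$. It therefore yields a representation $g=\sum_iq_if_i$ with $\deg q_i\leq2^\sigma\max(1,\deg f_1,\ldots,\deg f_m)$. Mayr and Meyer~\cite{MM82} construct $O(n)$ binomials of bounded degree in $O(n)$ variables, and a binomial $g$ of bounded degree in their ideal, for which every such representation has degree $2^{2^{\Omega(n)}}$. Thus derivations can require size $2^{\Omega(n)}$ unconditionally, whereas any superpolynomial lower bound for refutations has the consequences listed in Corollary~\ref{cor-barrier}.

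\end{document}
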